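\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}

\title{Computable and measurable versions of Molloy's theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}

\begin{document}
\maketitle

\begin{abstract}
Molloy proved that a triangle-free graph of maximum degree $\Delta$ can be
properly colored with $(1+o(1))\Delta/\ln\Delta$ colors.

The bound passes to infinite graphs by compactness, but the coloring obtained
in this way need not be computable, Borel or measurable. Rumyantsev showed that
compactness can be replaced by an infinite resampling process when the
conditions to be satisfied are unlikely events in independent variables.
Molloy's argument is not of this form, and the Borel and measurable versions of
his theorem were known with the constant $4$ in place of~$1$.

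Bernshteyn and Weilacher asked whether the constant $1$ can be reached. We
prove that it can, by reducing the whole coloring problem to one instance of
the Local Lemma with independent variables. This gives computable, Borel,
measurable and distributed versions of Molloy's bound. In the measurable and
distributed versions the constant is optimal.
\end{abstract}

\section{Constructive Molloy theorem: the statement.}

All graphs below have bounded degree. A \emph{coloring} must give different
colors to adjacent vertices. Johansson~\cite{johansson} showed that
$O(\Delta/\ln\Delta)$ colors suffice for triangle-free graphs of maximum degree
$\Delta$, and Molloy~\cite{molloy} brought the constant down to $1$.

\begin{theorem}[Infinite version of Molloy's theorem]\label{classical}
For every $\eps>0$ and all sufficiently large $\Delta$, every triangle-free
graph of maximum degree at most $\Delta$ has a coloring with at most
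$(1+\eps)\Delta/\ln\Delta$ colors.
\end{theorem}

Molloy treats finite graphs, and the de Bruijn--Erd\H{o}s compactness theorem
does the rest. We want colorings that can be described explicitly.

Call a graph on $\mathbb{N}$ \emph{effective} (or highly computable) if some
algorithm, given a vertex, returns the list of its neighbors.

\begin{theorem}[Computable version]\label{computable}
For every $\eps>0$ and all sufficiently large $\Delta$, every effective
triangle-free graph of maximum degree at most $\Delta$ has a computable
coloring with at most $(1+\eps)\Delta/\ln\Delta$ colors.
\end{theorem}

A \emph{Borel graph} has a standard Borel space of vertices and a Borel
adjacency relation. Let $G^R$ be the graph that joins vertices at distance at
most $R$ in $G$. The \emph{asymptotic separation index} $\mathrm{asi}(G)$ is
the least $s$ such that, for every $R$, the vertices can be split into $s+1$
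Borel sets, each inducing a subgraph of $G^R$ with finite components. We say
that $G$ has \emph{subexponential growth} if its balls of radius $R$ have size
$e^{o(R)}$, uniformly in the center.

\begin{theorem}[Borel and measurable versions]\label{borel}
For every $\eps>0$ and all sufficiently large $\Delta$, every triangle-free
Borel graph $G$ of maximum degree at most $\Delta$ has a coloring with at most
$(1+\eps)\Delta/\ln\Delta$ colors of each of the following kinds:

\textup{(a)} Borel, if $\mathrm{asi}(G)<\infty$ or $G$ has subexponential
growth;

\textup{(b)} $\mu$-measurable, for any given Borel probability measure $\mu$;

\textup{(c)} Baire measurable, for any given compatible Polish topology.
\end{theorem}

Bernshteyn and Weilacher~\cite{bw} proved (a) for $\mathrm{asi}(G)<\infty$
with $4+\eps$ in place of $1+\eps$, and asked whether $4$ can be replaced by
$1$. Theorem~\ref{borel} answers this question. Some hypothesis is needed
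in~(a), since even a Borel forest may require $\Delta+1$ Borel
colors~\cite{marks}.

The other earlier bounds known to us are these. In (b) the constant was
also $4$~\cite{bernshteyn}; in both cases it comes from the algorithm of Pettie
and Su~\cite{ps}. General inequalities combined with Theorem~\ref{classical}
give the constant $2$ for computable colorings~\cite{schmerl} and for Baire
measurable ones~\cite{cm}, and the constant $\mathrm{asi}(G)+1$ for Borel
ones~\cite{asi}. For graphs that also have no $4$-cycles, the constant $1$ was
available through Kim's method~\cite{kim,bernshteyn,bw}. We will see in
Section~3 that the constant in (b) cannot be lowered.

\section{The proof}

We begin with the idea of Rumyantsev~\cite{rumyantsev} on which the argument
rests. Given infinitely many bad events, one runs the Moser--Tardos
algorithm~\cite{mt} forever, always resampling the first event that holds. A
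late change of a given variable needs a large witness tree, so each variable
settles down at a known rate. The limit therefore has a computable
distribution, and one can extract a computable solution from it.

The witness tree estimate is a statement about independent variables. Molloy's
algorithm draws new colors from lists that depend on the current coloring, and
the proof in~\cite{dp} starts from a uniformly random partial coloring of the
whole graph. Neither fits. So we will resample the \emph{random bits of a
coloring rule} instead of the colors.

Give each vertex an independent random label. A \emph{local rule of radius
$r$} computes an output at each vertex from the isomorphism type of the rooted
labeled ball of radius $r$ around it. For now a label is a finite list of
independent uniform numbers $U\in[0,1)$, and an action of probability $p$ is
taken if a fresh $U$ satisfies $U<p$. It is enough to analyze such rules on
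finite graphs.

We need a rule whose failure probability is much smaller than $\Delta^{-r}$.
First we build a single color class that contains each vertex with probability
about $\ln\Delta/\Delta$; no concentration is needed for this. Then we take
many independent copies of it, and concentration comes from their
independence.

The constant $1$ is due to the following inequality.

\smallskip
\textbf{Lemma 1}. \emph{Let $b,L>0$, and let $W_0,\ldots,W_{T-1}$ be a
nonnegative adapted process such that $\E[W_\sigma\one_{\sigma<T}]\le b$ for
every stopping time $\sigma$. Put $S_t=\sum_{s<t}W_s$, and let $\tau$ be the
number of $t\in\{0,\ldots,T-1\}$ with $S_t\le L$. If $T\ge 2L/b$, then
$\E\tau\ge L/b$.}

\smallskip
\emph{Proof}. For $x\in[0,L]$ let $\sigma_x$ be the first $t<T$ with
$S_t+W_t>x$, or $T$ if there is none. This is a stopping time. Put
$Y_x=W_{\sigma_x}$ if $\sigma_x<T$ and $Y_x=0$ otherwise, so that
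$\E Y_x\le b$. We claim that always
\begin{equation}\label{tangent}
\tau\ge\int_0^L\Bigl(\frac2b-\frac{Y_x}{b^2}\Bigr)\,dx .
\end{equation}
If $S_T\le L$, then $\tau=T\ge 2L/b$, which gives the claim. If $S_T>L$, then
for every $x\in[0,L]$ we have $\sigma_x<T$, $Y_x>0$ and
$S_{\sigma_x}\le L$. The set of $x$ with $\sigma_x=t$ has length at most $W_t$,
so $\tau\ge\int_0^L dx/Y_x$. The claim now follows from $1/y\ge 2/b-y/b^2$.
Taking expectations in \eqref{tangent} gives $\E\tau\ge L/b$.\qed

\smallskip
From now on $\eta\in(0,1/100]$ is fixed. Constants in $O(\cdot)$, and the
meaning of ``large'', may depend on $\eta$.

\smallskip
\textbf{Lemma 2}. \emph{For large $D$ there is a local rule of radius
$O(\ln D)$ that, on every triangle-free graph of maximum degree at most $D$,
outputs an independent set $I$ such that for every vertex $v$}
$$
\Pr[v\in I]\ge(1-3\eta)\frac{\ln D}{D}.
$$

The process below is a parallel form of the weight processes of Martinsson and
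Steiner~\cite{ms} and of Martinsson~\cite{martinsson}; reweighting of this kind
goes back to Johansson. Without locality, the bound on $\Pr[v\in I]$ is known
(see~\cite{ms}). The change of measure in the proof is borrowed
from~\cite{martinsson}. What we add is that, by Lemma~1, the process can be
stopped after $O(\ln D)$ parallel rounds without losing the constant.

\smallskip
\emph{Proof}. Put
$$
w_0=\frac{\eta}{D},\qquad \theta=\frac{1}{\ln^2D},\qquad
L=\ln\frac{\theta}{w_0},\qquad T=\Bigl\lceil\frac{2L}{\eta}\Bigr\rceil .
$$
As $D\to\infty$, we have $L=(1+o(1))\ln D$ and $\theta T\to0$.

Every vertex starts with weight $w_0(u)=w_0$. In round $t=0,\ldots,T-1$ each
vertex $u$ is \emph{active} with probability $1-e^{-w_t(u)}$, independently. It
is put into $I$ if it is active and none of its neighbors is active in this
round. Its next weight is
$$
w_{t+1}(u)=w_t(u)\exp\Bigl(\sum_{z\sim u}w_t(z)\Bigr),
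$$
provided that no neighbor of $u$ is active in this round and that this number
is at most $\theta$. Otherwise $w_{t+1}(u)=0$.

This rule has radius $O(T)$, and all weights are at most $\theta$. The set $I$
is independent: when $u$ enters it, the neighbors of $u$ are inactive, and they
have weight $0$ in all later rounds.

Fix $v$. Let $N[v]$ consist of $v$ and its neighbors, and put
$$
W_t=\sum_{u\sim v}w_t(u),\qquad S_t=\sum_{s<t}W_s .
$$
Let $Q$ be the law of the process with the same update of weights, but with the
vertices of $N[v]$ forbidden to be active. Consider a history of the first $t$
rounds in which no vertex of $N[v]$ is active. Its true probability equals its
$Q$-probability multiplied by $\exp(-S_t-\sum_{s<t}w_s(v))$.

Let $E_t$ be the event that no vertex of $N[v]$ is active before round $t$, and
that $v$ is the only active vertex of $N[v]$ in round $t$. These events are
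disjoint, each implies $v\in I$, and
$$
\Pr[E_t]=\E_Q\Bigl[\exp\Bigl(-S_t-\sum_{s<t}w_s(v)\Bigr)
\bigl(1-e^{-w_t(v)}\bigr)e^{-W_t}\Bigr].
$$
Under $Q$ we have $w_t(v)=w_0e^{S_t}$ as long as $S_t\le L$. Using
$1-e^{-w}\ge we^{-w}$ and $e^{-W}\ge1-W$, we get
$$
\Pr[E_t]\ge w_0e^{-\theta T}\,\E_Q\bigl[e^{-W_t}\one_{S_t\le L}\bigr]
\ge w_0e^{-\theta T}\bigl(Q[S_t\le L]-\E_QW_t\bigr).
$$
With $\tau$ as in Lemma~1, this gives
\begin{equation}\label{marginal}
\Pr[v\in I]\ge w_0e^{-\theta T}\Bigl(\E_Q\tau-\sum_{t<T}\E_QW_t\Bigr).
\end{equation}

Now let $u$ be a neighbor of $v$. There are no triangles, so $v$ is the only
neighbor of $u$ in $N[v]$. Given the past, the $Q$-probability that $u$ has no
active neighbor in round $t$ is therefore
$\exp(w_t(v)-\sum_{z\sim u}w_t(z))$. Hence
$$
\E_Q[w_{t+1}(u)\mid\text{past}]\le e^{w_t(v)}w_t(u)\le e^{\theta}w_t(u).
$$
So $e^{-\theta t}W_t$ is a nonnegative $Q$-supermartingale, and $W_0\le\eta$.
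By optional stopping, the hypothesis of Lemma~1 holds with
$b=\eta e^{\theta T}$; note that $T\ge2L/b$. Thus $\E_Q\tau\ge L/b$ and
$\E_QW_t\le b$. Substituting in \eqref{marginal}, we obtain
$$
\Pr[v\in I]\ge\frac{\eta}{D}\,e^{-\theta T}\Bigl(\frac Lb-bT\Bigr)
=(1-2\eta-o(1))\frac{\ln D}{D},
$$
as required.\qed

\smallskip
Lemma~2 does not limit the part of a neighborhood that one set $I$ can cover,
and we need such a limit for concentration. We get it by running the rule on a
random subgraph. As in~\cite{aks}, passing to a random subgraph also removes a
moderate number of triangles, so we allow them.

For $F\le\Delta$, call a graph \emph{$(\Delta,F)$-sparse} if its maximum degree
is at most $\Delta$ and every vertex lies in at most $(\Delta/F)^2$ triangles.
This property passes to subgraphs. For Theorems~\ref{computable}
and~\ref{borel} take $F=\Delta$. Below $F$ is large, and all estimates are
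uniform in $\Delta\ge F$. Put $B=3\Delta^{1-\eta}$.

\smallskip
\textbf{Lemma 3}. \emph{Let $\eta\Delta/\ln F\le d\le\Delta$. There is a local
rule of radius $O(\ln F)$ that, on every $(\Delta,F)$-sparse graph of maximum
degree at most $d$, outputs an independent set $I$ such that every vertex has
at most $B$ neighbors in $I$, and every vertex belongs to $I$ with probability
at least $(1-6\eta)(\ln F)/d$.}

\smallskip
\emph{Proof}. Put $D=F^{1-\eta}$ and $\lambda=(1-\eta)D/d$. Then
$$
\lambda\le\frac{\lambda\Delta}{F}\le\frac{\ln F}{\eta F^{\eta}}=o(1).
$$
Mark the vertices independently with probability $\lambda$. Call a marked
vertex $u$ \emph{spoiled} if

(i) it has more than $D$ marked neighbors, or

(ii) it lies in a triangle of marked vertices, or

(iii) one of its neighbors has more than $B$ marked neighbors.

\noindent
Given that $u$ is marked, (i) has probability at most $1/(\eta^2D)$ by
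Chebyshev's inequality, and (ii) has probability at most
$(\lambda\Delta/F)^2$. In (iii), the number of marked vertices other than $u$
next to a given neighbor is binomial with mean at most $\Delta^{1-\eta}$. By
Chernoff's bound, (iii) has probability at most
$\Delta\exp(-\Delta^{1-\eta}/3)$. For large $F$ these three bounds add up to
at most $\eta$.

The marked vertices that are not spoiled induce a triangle-free graph of
maximum degree at most $D$. Apply Lemma~2 to it, with fresh randomness. By
(iii), no vertex has more than $B$ neighbors in the resulting set $I$. Also
$$
\Pr[u\in I]\ge\lambda(1-\eta)(1-3\eta)\frac{\ln D}{D}
=(1-\eta)^3(1-3\eta)\frac{\ln F}{d}\ge(1-6\eta)\frac{\ln F}{d},
$$
as claimed.\qed

\smallskip
Next we use a batch of independent color classes to lower all degrees.
Kahn~\cite{kahn} used batches of random matchings in a similar way for edge
coloring.

\smallskip
\textbf{Lemma 4}. \emph{In the setting of Lemma~3, let $I_1,\ldots,I_k$ be
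independent copies of $I$, where}
$$
k=k(d)=\Bigl\lceil\frac{(1+2\eta)\,\eta d}{(1-7\eta)\ln F}\Bigr\rceil .
$$
\emph{The probability that a given vertex has more than $(1-\eta)d$ neighbors
outside $I_1\cup\ldots\cup I_k$ is at most $\exp(-\eta^3d/B)$.}

\smallskip
\emph{Proof}. Let $X_j$ be the number of its neighbors outside
$I_1\cup\ldots\cup I_j$, and let $C_j$ be the event $X_j>(1-\eta)d$. Then
$C_j\subseteq C_{j-1}$, and $Z_j=X_{j-1}-X_j$ lies in $[0,B]$. On $C_{j-1}$ the
conditional mean of $Z_j$, given $I_1,\ldots,I_{j-1}$, is at least
$h=(1-7\eta)\ln F$.

By convexity, $e^{-\eta z/B}\le1-(1-e^{-\eta})z/B$ for $z\in[0,B]$. So on
$C_{j-1}$ the conditional mean of $e^{-\eta Z_j/B}$ is at most
$\exp(-(1-e^{-\eta})h/B)$. Induction on $j$ gives
$$
\E\bigl[e^{-\eta(X_0-X_k)/B}\one_{C_k}\bigr]
\le\exp\bigl(-(1-e^{-\eta})kh/B\bigr).
$$
On $C_k$ we have $X_0-X_k<\eta d$. Since $kh\ge(1+2\eta)\eta d$ and
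$1-e^{-\eta}\ge\eta(1-\eta/2)$, it follows that
$$
\Pr[C_k]\le\exp\Bigl(\frac{\eta^2d}{B}\bigl(1-(1-\eta/2)(1+2\eta)\bigr)\Bigr)
\le\exp(-\eta^3d/B),
$$
which is the stated bound.\qed

\smallskip
All copies in a batch run in parallel, and only a few batches are needed. This
keeps the radius of the complete rule small.

\smallskip
\textbf{Lemma 5}. \emph{There is a local rule of radius $r=O(\ln F\ln\ln F)$,
whose labels are uniform bit strings of a fixed length, with the following
properties on every $(\Delta,F)$-sparse graph. Each vertex either receives one
of at most $(1+11\eta)\Delta/\ln F$ colors, or stays blank, or fails. For all
values of the labels, adjacent vertices never receive the same color, and each
blank vertex has at most $\eta\Delta/\ln F$ blank neighbors. Each vertex fails
with probability at most $p=\exp(-\Delta^{\eta/2})$.}

\smallskip
\emph{Proof}. Let $d_t=(1-\eta)^t\Delta$, and let $m=O(\ln\ln F)$ be the least
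integer with $d_m\le\eta\Delta/\ln F$. We construct induced subgraphs $G_t$ of
maximum degree at most $d_t$, starting with the whole graph $G_0$.

At stage $t<m$ generate $k(d_t)$ independent sets in $G_t$ as in Lemma~4, with
fresh randomness, and reserve a new color for each of them. A vertex covered by
these sets takes the color of the first one that contains it. An uncovered
vertex with more than $d_{t+1}$ uncovered neighbors in $G_t$ fails. The other
uncovered vertices form $G_{t+1}$. The vertices of $G_m$ stay blank.

Each stage has radius $O(\ln F)$. Since $\sum_t\eta d_t\le\Delta$, the number
of colors is at most
$$
\frac{1+2\eta}{1-7\eta}\cdot\frac{\Delta}{\ln F}+m
\le(1+11\eta)\frac{\Delta}{\ln F}.
$$
The degree bound for $G_t$ holds whatever happened earlier, so Lemma~4 applies
conditionally on the previous stages. For $t<m$ we have
$d_t\ge\eta\Delta/\ln\Delta$. Hence a given vertex fails with probability at
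most
$$
m\exp\Bigl(-\frac{\eta^4\Delta^\eta}{3\ln\Delta}\Bigr)\le\frac p2 .
$$

Finally, truncate each random number $U$ to its first $M$ binary digits. The
properties that hold for all labels are unaffected. The run on a ball of radius
$r$ makes a number of comparisons that is bounded independently of $M$. Each
compares a fresh $U$ with a previously determined threshold, and truncation
changes the answer with probability at most $2^{-M}$. For large $M$ the failure
probability therefore grows by at most $p/2$.\qed

\smallskip
It remains to choose labels for which no vertex fails. After that, the blank
vertices can be colored greedily with at most $\eta\Delta/\ln F+1$ new colors.
The total is at most $(1+13\eta)\Delta/\ln F$, which is enough if we set
$\eta=\min(\eps,1)/100$.

Regard the labels as variables, and let $A_v$ be the event that $v$ fails. It
depends on the labels in the ball of radius $r$ around $v$, so it shares
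variables with at most $N=\Delta^{2r+1}$ other events. We have
$\ln N=O(\ln^2\Delta\ln\ln\Delta)$, while $\ln(1/p)=\Delta^{\eta/2}$. So for
every fixed $C$ and all large $F$,
\begin{equation}\label{criterion}
p\,(N+1)^C\le1 .
\end{equation}

\emph{Proof of Theorem~\ref{computable}}. We use the following case
of~\cite[Theorem~2]{rumyantsev}, obtained by giving all events the weight
$1/(N+1)$ and taking the slack $1/2$.

\begin{quote}
Consider a sequence of independent variables, uniform on a fixed finite set,
and a sequence of events, each depending on finitely many of them. Suppose one
can compute the variables and the truth table of each event, and the finite
list of events that involve each variable. If each event has probability at
most $p$ and shares variables with at most $N$ others, where $2ep(N+1)\le1$,
then some computable assignment avoids all the events.
\end{quote}

The rule of Lemma~5 is a finite table, since there are finitely many labeled
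balls up to isomorphism. In an effective graph the ball around a vertex can be
computed. So the events $A_v$ satisfy the computability assumptions, and
\eqref{criterion} gives the numerical one. We obtain computable labels for
which no vertex fails. Apply the rule, and then color the blank vertices
greedily in increasing order.\qed

\smallskip
\emph{Proof of Theorem~\ref{borel}}. Now the events $A_v$ form a Borel family
of constraints of bounded size on variables that are uniform on a finite set.
The graph $H$ that joins two variables of a common constraint is a subgraph of
$G^{2r}$. If $p(N+1)^8\le2^{-15}$, such a family is known to have

\begin{itemize}
\item a Borel solution, when $\mathrm{asi}(H)<\infty$~\cite{bw} or $H$ has
subexponential growth~\cite{cgmpt};
\item a measurable solution, for any given Borel probability
measure~\cite[Theorem~2.20]{bernshteyn}.
\end{itemize}

\noindent
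The inequality holds by \eqref{criterion}. We also use the fact that a Borel
graph of maximum degree $d$ has a Borel coloring with $d+1$ colors~\cite{kst};
this replaces the greedy step.

Both hypotheses in (a) pass from $G$ to $H$. Borel labels give a Borel output
of the rule, and (a) follows.

For (b), take a countable group of Borel bijections whose orbits are the
components of $G$ (the Feldman--Moore theorem). Replace $\mu$ by an average of
its translates with positive weights. A null set for the new measure is null
for $\mu$, and the union of the components that meet it is again null. Thus a
measurable solution is Borel on a conull Borel union of components. On this set
we argue as in (a). On the other components we take any solution, which exists
by the ordinary Local Lemma and compactness.

For (c), recall that every locally finite Borel graph has a comeager Borel
union of components on which $\mathrm{asi}\le1$~\cite[Theorem~4.8]{asi}. Apply
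(a) there, and treat the other components as in~(b).\qed

\section{Lower bounds, sparse graphs and networks}

We first check that Theorem~\ref{borel}(b) is sharp.

\begin{theorem}\label{sharp}
The largest measurable chromatic number of a triangle-free Borel graph of
maximum degree $\Delta$ is $(1+o(1))\Delta/\ln\Delta$.
\end{theorem}

\emph{Proof}. Only the lower bound is left, and it is a direct consequence of a
theorem of Rahman and Vir\'ag~\cite{rv}. They showed that an independent set of
the $\Delta$-regular tree that is an automorphism-equivariant measurable
function of independent uniform labels has density at most
$(1+o(1))\ln\Delta/\Delta$.

Consider the rooted $\Delta$-regular trees labeled by distinct numbers from
$[0,1]$, up to isomorphism, with the measure given by independent uniform
labels. Join two of them if one is obtained from the other by moving the root
to a neighbor. This is a $\Delta$-regular Borel forest. A measurable coloring
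of it with $q$ colors has a class of measure at least $1/q$, and this class
defines an independent set of the kind just described.\qed

\smallskip
Section~2 used only that the graph is $(\Delta,F)$-sparse, so it also proves
the following.

\begin{theorem}\label{sparse}
For every $\eps>0$ there is $F_0$ such that, whenever $F_0\le F\le\Delta$, the
conclusions of Theorems~\ref{computable} and~\ref{borel} hold for
$(\Delta,F)$-sparse graphs with at most $(1+\eps)\Delta/\ln F$ colors.
\end{theorem}

For finite graphs, the order of magnitude here is due to Alon, Krivelevich and
Sudakov~\cite{aks}, and this constant is due to Davies, Kang, Pirot and
Sereni~\cite{dkps}.

The same rule can be used in a finite network. In the randomized LOCAL model
the $n$ vertices of a graph know $n$ and $\Delta$, have private random bits,
and exchange messages with their neighbors in synchronous rounds. The output
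must be correct with probability at least $1-1/n$. Pettie and Su~\cite{ps}
color triangle-free graphs in this model with $(4+o(1))\Delta/\ln\Delta$
colors. Davies-Peck and Zhang~\cite{dz} recently sped up the Local Lemma steps
of that algorithm.

\begin{theorem}\label{local}
For every $\eps>0$ there are $c>0$ and $\Delta_0$ such that triangle-free
graphs of maximum degree $\Delta\ge\Delta_0$ can be colored with at most
$(1+\eps)\Delta/\ln\Delta$ colors in
$$
O\bigl(\ln\Delta\,\ln\ln\Delta\,(1+\Delta^{-c}\ln n)\bigr)+(\ln\ln n)^{O(1)}
$$
rounds of the randomized LOCAL model. For each fixed $\Delta\ge\Delta_0$,
$(\ln\ln n)^{O(1)}$ rounds suffice.
\end{theorem}

\emph{Proof}. One round on the dependency graph of the events $A_v$ takes
$O(r)$ rounds on $G$. If $epN^2<1$, the algorithm of Chung, Pettie and
Su~\cite{cps} avoids all the events in $O(1+\ln n/\ln(1/(epN^2)))$ such rounds.
In our case $\ln(1/(epN^2))\ge\Delta^{\eta/2}/2$, so we take $c=\eta/2$. If $N$
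is constant and \eqref{criterion} holds with a sufficiently large absolute
constant $C$, the events can instead be avoided in $(\ln\ln n)^{O(1)}$ rounds
\cite{fg,rg} (see also~\cite{robust}).

Applying the rule takes $O(r)$ further rounds. The blank vertices induce a
graph of maximum degree at most $d=\lfloor\eta\Delta/\ln\Delta\rfloor$, and
such a graph can be colored with $d+1$ colors in $(\ln\ln n)^{O(1)}$
rounds~\cite{clp,rg}.\qed

\smallskip
Any other distributed algorithm for the Local Lemma under a polynomial
criterion can be substituted in this proof, at the cost of a factor $O(r)$;
see~\cite{flin} for recent progress on such algorithms.

The number of colors is again asymptotically optimal. Fix $\Delta$, and suppose
that an algorithm uses $q$ colors and $t=o(\ln n)$ rounds. For large $n$, a
ball of radius $t+2$ in the $\Delta$-regular tree fits into a forest with $n$
vertices. So if we run the algorithm on the infinite tree, a given vertex
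conflicts with a neighbor with probability at most $1/n$. After deleting these
vertices, some color class has density at least $(1-1/n)/q$. The theorem of
Rahman and Vir\'ag then gives $q\ge(1-o(1))\Delta/\ln\Delta$ as
$\Delta\to\infty$.

Molloy's theorem holds also when each vertex has its own list of colors. Our
argument does not cover that case, because all vertices must agree on the stage
at which a color is used. We do not know whether the list version has
measurable solutions with the constant~$1$.

\end{document}
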